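\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\tab}[1]{Tab.~\ref{#1}}
\newcommand{\sigmav}{\langle \sigma v \rangle}
\newcommand{\pbar}{\bar p}

\begin{document}
\title{An antiproton line from dark matter annihilation\\
through a baryonic mediator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark matter (DM) annihilation through a light neutral mediator is known to
give a bump in the cosmic-ray antiproton spectrum. We show that the bump can
be sharpened into a line, with one antiproton per annihilation and almost no
gamma rays. The mediator carries baryon and lepton number and decays, just
above threshold, to a neutron and an invisible scalar. The conservation laws
close all mesonic channels, even for a mediator too heavy to form in neutron
stars, so no hadronization model is needed. In an explicit thermal model the
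antiprotons are injected within $1.2\%$ of a single energy, and at most about
$10^{-3}$ of the annihilation energy goes to photons and electrons. At 300~GeV
the spectrum is about fifty times higher than a kinematic upper bound for the
5~GeV neutral mediator previously fitted to the AMS-02 data. We also prove a
lower bound on the propagated intensity. In three standard propagation models,
a thermal line at 300~GeV carries more than half of the measured antiproton
intensity between 270 and 330~GeV.
\end{abstract}
\maketitle

\paragraph*{Introduction.}
There are only about two antiprotons for every $10^4$ protons in high-energy
cosmic rays (CRs) \cite{AMSpbar}, so a weak primary source can leave a visible
mark on them. The AMS-02 data are compatible with secondary production once
the uncertainties in cross sections and propagation are included
\cite{Boudaud}. These uncertainties vary smoothly with energy. A narrow
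feature would therefore be the most convincing antiproton signal of dark
matter (DM), and it is important to know how narrow and how bright such a
feature can be.

Three approaches bear on this question.
i) Huang, Wei, Wu, Zhang and Zhou \cite{Huang} found that annihilation through
a light neutral mediator, $\chi\chi\to2\varphi\to2(\bar qq)$, gives a bump.
They used a 5~GeV mediator to fit a possible excess near 300~GeV. The bump has
a relative width of order one, and much of the energy goes to mesons and hence
to gamma rays. One-step cascades have recently been surveyed in
Ref.~\cite{DEramo}.
ii) A mediator with baryon number guarantees antibaryons in every annihilation
\cite{Gemmell,DiMauro}. Peaked antiproton spectra were noted for the lighter
mediators of Ref.~\cite{DiMauro}, but their decays also hadronize and give
gamma rays.
iii) Heeck and Rajaraman \cite{Heeck} placed a particle with baryon number
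close to its decay threshold, so that the slow decay products form antinuclei.
For unit baryon number, which is the case relevant to antiprotons, that
threshold is the nucleon mass. A fermion that mixes with the neutron and is
lighter than about 1.2~GeV conflicts with the observed neutron star masses,
unless a new repulsive force is added \cite{NS,McKeen}.

This letter presents a mechanism that gives a line with unit yield and no
mesons, and that avoids the neutron star bound. The use of a boosted light
mediator comes from Ref.~\cite{Huang}, and the combination of baryon number
with a threshold comes from Ref.~\cite{Heeck}. The new ingredient is a massive
invisible decay product that carries a second conserved charge. It detaches
the threshold from the nucleon mass without opening any other channel. We
first bound what neutral mediators can achieve, then derive the line and its
intensity at the Earth, and finally examine the constraints. All results are
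analytic. We perform no fit and do not claim that the data contain an excess.

\paragraph*{Limits of neutral mediators.}
Self-conjugate DM with density $\rho$ injects antiprotons of total energy $E$
at the rate
\begin{align}\label{eq:source}
q(\bm r,E)=\frac{\rho^2(\bm r)\sigmav}{2m_\chi^2}\frac{dN}{dE}.
\end{align}
Let the annihilation take place at rest and give two mediators of mass $M$.
Their rapidity $Y$ is fixed by $\cosh Y=m_\chi/M$. An antiproton emitted with
rapidity $y$ in the mediator frame, at an angle $\vartheta$ to the boost, has
\begin{align}\label{eq:boost}
E=m_p(\cosh Y\cosh y+\sinh Y\sinh y\cos\vartheta).
\end{align}
Since $\sinh Y<\cosh Y$, it follows that
\begin{align}\label{eq:window}
\left|\ln\frac{E}{E_*}\right|\le y,\qquad E_*=\frac{m_p}{M}\,m_\chi .
\end{align}
In other words, the Lorentz factors of a parent and its daughter differ at
most by a factor $e^{y}$.

For isotropic decays at fixed $y$, \eq{eq:boost} gives the familiar box
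\cite{box,Huang}. It extends from $m_p\cosh(Y-y)$ to $m_p\cosh(Y+y)$ and has
height $1/(2m_p\sinh Y\sinh y)$. Only boxes with $y\ge|u-Y|$ reach the energy
$E=m_p\cosh u$. If there are $N$ antiprotons per annihilation, then for any
hadronization model
\begin{align}\label{eq:height}
\frac{dN}{dE}\le\frac{N}{2m_p\sinh Y\sinh|u-Y|}
\simeq\frac{N E}{|E^2-E_*^2|},
\end{align}
where the last form holds for $E,E_*\gg m_p$.

The median best fit of Ref.~\cite{Huang} has $M=5$~GeV and $m_\chi=808$~GeV,
so $E_*=152$~GeV. The multiplicity quoted there is 0.35 per decay at
$M=10$~GeV and is smaller for lighter mediators, so we take $N\le0.7$. Then
\eq{eq:height} gives
\begin{align}\label{eq:neutral}
E\frac{dN}{dE}\bigg|_{300\,\text{GeV}}\le0.94,\qquad
\int_{270\,\text{GeV}}^{330\,\text{GeV}}\!dN\le0.19 .
\end{align}

One can narrow the bump by lowering $M$ towards $2m_p$, but one cannot remove
the mesons. Consider a self-conjugate mediator that decays at first order in a
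coupling to quarks or gluons. Let $b$ be the fraction of its hadronic decays
that give just a nucleon and an antinucleon. Let $\eta$ be the largest modulus
of a strong $S$-matrix element between normalized nucleon--antinucleon states
with the mass and spin of the mediator. Then
\begin{align}\label{eq:unitarity}
b\le\tfrac12(1+\eta).
\end{align}
This is the counterpart of a known inequality for the pion form factor
\cite{EL}.

To prove it, let $\Omega$ be the normalized hadronic state created in the
decay. Let $P_{\rm in}$ and $P_{\rm out}$ project on the incoming and outgoing
nucleon--antinucleon states. The product of $CPT$ and a rotation by $\pi$
preserves $\Omega$ up to a phase and exchanges the two projectors. Hence
$\|P_{\rm in}\Omega\|^2=\|P_{\rm out}\Omega\|^2=b$. The unit vectors
$v_{\rm in,out}=P_{\rm in,out}\Omega/\sqrt b$ obey
$|\langle v_{\rm out}|v_{\rm in}\rangle|\le\eta$, and therefore
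\[
4b=|\langle\Omega|v_{\rm in}+v_{\rm out}\rangle|^2
\le\|v_{\rm in}+v_{\rm out}\|^2\le2+2\eta .
\]

If the pair can annihilate in each of these states, then $\eta<1$ and mesonic
decays are unavoidable. In the measured case they dominate. For a mediator
coupled to the electromagnetic current, $b$ can be read from $e^+e^-$ data.
Near threshold the $p\pbar$ and $n\bar n$ cross sections are each below about
1~nb \cite{ee}, out of a hadronic total of about 50~nb, so $b$ is a few
percent.

\paragraph*{Baryonic mediators.}
Suppose instead that $\chi\chi\to\psi\bar\psi$, where $\psi$ is an unpolarized
Dirac fermion with baryon and lepton numbers $(B,L)=(1,2)$. Let $a$ be a
complex scalar with $(B,L)=(0,2)$, and let both numbers be conserved. We
choose
\begin{align}\label{eq:Q}
0<Q\equiv m_\psi-m_n-m_a<m_{\pi^0}.
\end{align}
The decay chain is
\begin{align}\label{eq:chain}
\bar\psi\to\bar n\,a^*,\qquad a^*\to\bar\nu\bar\nu,\qquad
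\bar n\to\pbar\,e^+\nu_e ,
\end{align}
together with its conjugate. Lepton number forbids $\psi\to n\gamma$ and all
purely hadronic decays, however heavy $\psi$ is. Once an $a$ is emitted,
\eq{eq:Q} leaves too little energy for a pion. Baryon number then ensures
exactly one antiproton per annihilation. We treat $a$ as on shell here and
estimate the corrections below.

Let $k$ be the momentum of the two-body decay, and define $y$ by
$\sinh y=k/m_n$. Near threshold $Q=k^2(m_n+m_a)/(2m_nm_a)$. Our main result is
that every antiproton from \eq{eq:chain} obeys
\begin{align}\label{eq:line}
\left|\ln\frac{E}{E_*}\right|\le y+\ln\frac{m_n}{m_p},
\qquad E_*=\frac{m_p}{m_\psi}\,m_\chi ,
\end{align}
and that the mean fraction of the annihilation energy carried by photons and
$e^\pm$ obeys
\begin{align}\label{eq:fem}
f_{\rm em}\le\frac{Q+e^{y}(m_n-m_p)}{m_\psi}.
\end{align}
Both bounds allow for any number of photons radiated in the $\psi$ and neutron
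decays.

For \eq{eq:line}, note that the system recoiling against the antineutron has
mass at least $m_a$. The antineutron rapidity in the $\bar\psi$ frame is thus
at most $y$. In the $\beta$ decay the recoiling system has a non-negative
squared mass. The antiproton rapidity $y_\beta$ in the antineutron frame
therefore satisfies $\cosh y_\beta\le(m_n^2+m_p^2)/(2m_nm_p)$, that is,
$y_\beta\le\ln(m_n/m_p)=1.4\times10^{-3}$. Applying \eq{eq:window} to each
step gives \eq{eq:line}. The same argument fixes the shape of the line. It is
a box with $E\,dN/dE\simeq1/(2y)$ for $y\ll1\ll Y$, in which each event is
displaced by at most $0.14\%$. The motion of DM in the halo adds a spread of
similar size.

For \eq{eq:fem}, work in the mediator frame. Photons from the first decay
carry at most $Q$. The leptons and photons from the $\beta$ decay carry at
most $m_n-m_p$ in the neutron frame, and so at most $e^y(m_n-m_p)$ in the
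mediator frame. The mediator is unpolarized, so the mean three-momentum of
each species vanishes in this frame. The boost to the halo frame then
multiplies all mean energies by $\cosh Y$ and leaves their fractions
unchanged.

\begin{table}[t]
\centering
\begin{tabular}{c|cc|ccc}
\hline\hline
Mediator & $k$ & $Q$ & $N$ & $|\ln(E/E_*)|$ & $f_{\rm em}$\\
\hline
$\psi$, 2.1 GeV & 10 & 0.096 & 1 & $\le0.012$ & $\le6.7\times10^{-4}$\\
$\psi$, 2.1 GeV & 50 & 2.4 & 1 & $\le0.055$ & $\le1.8\times10^{-3}$\\
$\psi$, 2.1 GeV & 100 & 9.6 & 1 & $\le0.11$ & $\le5.3\times10^{-3}$\\
\hline
$\varphi$, 5 GeV & -- & -- & $\le0.7$ & $\le1.64$ & $\sim0.3$\\
\hline\hline
\end{tabular}
\caption{Antiproton yield, kinematic range and electromagnetic energy
fraction, with $k$ and $Q$ in MeV. The last row is the neutral mediator of
Ref.~\cite{Huang}, for which $\cosh y\le M/2m_p$. Its $f_{\rm em}$ is the
typical size for light-quark hadronization.}
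\label{tab:line}
\end{table}

Examples are given in \tab{tab:line}. A line at 300~GeV with
$m_\psi=2.1$~GeV requires $m_\chi=671$~GeV. For $k=10$~MeV its height is
$E\,dN/dE\simeq47$, fifty times the bound in \eq{eq:neutral}. A large gain
survives coarse binning. At equal $\sigmav$, the injection rate between 270
and 330~GeV is larger by at least $(808/671)^2/0.19\simeq7.6$. Wider features
need no close mass coincidence. As $Q\to m_{\pi^0}$, the box spans a factor of
two in energy and is still free of mesons.

No model can be much brighter. Consider any $B$-conserving annihilation of DM
with $B=0$ that gives equal proton and antiproton spectra. Energy conservation
requires $\int E\,dN\le m_\chi$. The system recoiling against an antiproton
has $B=1$. If no such state is lighter than the proton, this implies
$E\le m_\chi$. Thus $\int E^2dN\le m_\chi^2$. Any antiproton count is linear
in \eq{eq:source}, with a weight $w(E)\ge0$ that includes propagation and
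detection, and so is limited by
\begin{align}\label{eq:ceiling}
\frac{\sigmav}{m_\chi^2}\int w\,dN\le\sigmav\sup_E\frac{w(E)}{E^2}.
\end{align}
For continuous $w$, a narrow line at the best energy gives the fraction
$(m_p/m_\psi)^2$ of this ceiling. The fraction tends to $0.997$ as
$m_a,Q\to0$. It is $0.20$ for $m_\psi=2.1$~GeV, the mass that we adopt because
of neutron stars.

To realize \eq{eq:chain}, take $\chi$ to be a real scalar, odd under a $Z_2$,
and add a Dirac fermion $\zeta$ with $(B,L)=(1,0)$ and mass
$m_\zeta=m_\psi+\Delta>m_\psi$. All new fields are gauge singlets. The
effective interactions are
\begin{align}\label{eq:L}
-\mathcal L={}&\frac{\chi^2\bar\psi\psi}{2\Lambda_\chi}
+\Big[\lambda\,a^*\bar\zeta\psi+\frac g2\,a^*\,\overline{\nu_L^c}\nu_L
\nonumber\\
&+\frac{\epsilon_{ijk}}{\Lambda^2}
(\overline{u_R^{c\,i}}d_R^j)(\bar\zeta d_R^k)+\text{h.c.}\Big].
\end{align}
The $\zeta$ couplings have the neutron-portal structure of
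Refs.~\cite{portal}. The neutrino coupling descends from $a^*(LH)^2$, as in
Ref.~\cite{Berryman}. Other couplings of $\chi^2$ are taken to be negligible.
The squared annihilation amplitude, summed over spins, is
$2(s-4m_\psi^2)/\Lambda_\chi^2$. For $m_\chi\gg m_\psi$ this gives
$\sigmav=1/(4\pi\Lambda_\chi^2)$, with each mediator unpolarized. The thermal
value $2.2\times10^{-26}~\text{cm}^3\text{s}^{-1}$ \cite{Steigman} corresponds
to $\Lambda_\chi=6.5$~TeV.

The three-quark operator has the neutron matrix element $\beta_HP_Ru_n$, with
$\beta_H\simeq0.014~\text{GeV}^3$ \cite{Aoki}. We neglect its running.
Exchange of $\zeta$ then gives the $\psi\to na$ amplitude
\[
\mathcal M=\frac{\lambda\beta_H}{\Lambda^2}\,
\frac{\bar u_n(m_\zeta P_L+m_nP_R)u_\psi}{m_\zeta^2-m_n^2}.
\]
At threshold the $\gamma_5$ part vanishes and
$|\bar u_nu_\psi|^2=4m_nm_\psi$, so
\begin{align}\label{eq:width}
\Gamma_\psi=\frac{\lambda^2\theta^2\,k\,m_n}{2\pi m_\psi},\qquad
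\theta=\frac{\beta_H}{2\Lambda^2(m_\zeta-m_n)} .
\end{align}
Our benchmark is
\begin{gather}
m_\psi=2.1~\text{GeV},\quad k=10~\text{MeV},\quad \Delta=40~\text{MeV},
\nonumber\\
\Lambda=12~\text{TeV},\quad\lambda=0.1,\quad g=4\times10^{-3}.
\label{eq:bench}
\end{gather}
It has $m_a=1.16$~GeV, $\theta=4.0\times10^{-11}$ and a $\psi$ lifetime of
56~s. The chain, including the antineutron decay, is completed within about
$3\times10^{-3}$~pc for a 300~GeV line.

Two effects modify \eq{eq:chain}, and we estimate them at leading order.
First, $a$ has a width $\Gamma_a=g^2m_a/32\pi=0.18$~keV. The kinetic energy
$Q'$ released in the $\psi$ decay therefore has a Breit--Wigner tail,
\[
dP\simeq\frac{\Gamma_a}{2\pi}\sqrt{\frac{Q'}{Q}}\,\frac{dQ'}{(Q'-Q)^2}.
\]
A fraction of order $\Gamma_a/Q\sim10^{-3}$ of the antiprotons leaves the
line. The tail above the pion threshold has weight
$\Gamma_a/(\pi\sqrt{Qm_\pi})\sim10^{-5}$. Second, a mediator can be produced
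off shell and split into $\zeta a$. With $z$ the momentum fraction of $a$, the
Yukawa splitting function $\lambda^2z/16\pi^2$ gives a probability
$(\lambda^2/32\pi^2)\ln(m_\chi^2/m_\psi^2)\simeq4\times10^{-4}$ per mediator.
Even if all the energy in these splittings and in the mesonic tail went to
photons, $f_{\rm em}$ would not exceed about $10^{-3}$. This is more than two
orders of magnitude below its value for a hadronizing mediator.

\paragraph*{Comparison with AMS data.}
We use the two-zone diffusion model with no wind or reacceleration, as in the
SLIM scheme of Ref.~\cite{Genolini}, and take the halo to be a slab $|z|<L$ of
infinite radius. Continuous energy losses are negligible at these energies.
Counting every inelastic collision as a loss, the density $n$ of antiprotons
in the line obeys
\begin{align}\label{eq:diff}
-K\nabla^2n+\kappa\,\delta(z)\,n=\frac{\rho^2\sigmav}{2m_\chi^2},
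\qquad n|_{z=\pm L}=0 .
\end{align}
Here $K$ is the diffusion coefficient at $E_*$, and $\kappa$ describes
absorption in the disk. Suppose that $\rho^2$ is a convex, non-increasing
function of the squared Galactocentric distance $r^2$. This holds for the NFW,
Einasto and cored isothermal profiles, for which even $\ln\rho$ is convex in
$r^2$. Then the intensity $I=cn/4\pi$ at the solar radius $R_\odot$ satisfies
\begin{align}\label{eq:flux}
I\ge\frac{c}{4\pi}\,\frac{L^2}{2K+\kappa L}\,
\frac{\rho^2(\bar r)\sigmav}{2m_\chi^2},\quad
\bar r^2=R_\odot^2+\frac{11}{6}L^2 .
\end{align}

To see this, let $G(\bm x,z)\ge0$ be the Green function of \eq{eq:diff} with
its pole at the Sun, where $\bm x$ is the displacement in the plane. Write
$\mathcal D=-K\partial_z^2+\kappa\delta(z)$, with zero boundary values at
$z=\pm L$. The function $G_0(z)=\int G\,d^2x$ obeys
$\mathcal DG_0=\delta(z)$, so
\[
G_0=\frac{L-|z|}{2K+\kappa L},\qquad
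\int G_0\,dz=\frac{L^2}{2K+\kappa L}.
\]
Denote by $\langle\cdot\rangle_G$ the normalized average with weight $G$. Then
$\langle z^2\rangle_G=L^2/6$, and $\langle\bm x\rangle_G=0$ by symmetry. The
second moment $G_2(z)=\int x^2G\,d^2x$ obeys $\mathcal DG_2=4KG_0$. Let $t(z)$
solve $\mathcal Dt=1$. Absorption can only lower $t$, so
$t\le(L^2-z^2)/2K$. Since $\mathcal D$ is self-adjoint,
$\int G_2\,dz=4K\int tG_0\,dz$, and hence
\[
\langle x^2\rangle_G\le2\left(L^2-\langle z^2\rangle_G\right)=\tfrac53L^2 .
\]
Adding the moments gives $\langle r^2\rangle_G\le\bar r^2$. Jensen's
inequality and monotonicity now give
$\langle\rho^2\rangle_G\ge\rho^2(\bar r)$, which is \eq{eq:flux}.

In \tab{tab:flux} we evaluate the bound for the thermal cross section and the
MIN, MED and MAX models of Ref.~\cite{Genolini}, with
$K=K_0(E_*/\text{GeV})^\delta$. Leaving out the high-rigidity break
overestimates $K$ and only weakens the bound. We take
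$\kappa=0.01$~kpc/Myr, which corresponds to a disk of thickness 200~pc, gas
density $1~\text{cm}^{-3}$ and a cross section of about 50~mb. The halo is NFW
with scale radius 20~kpc and $\rho=0.4~\text{GeV\,cm}^{-3}$ at
$R_\odot=8.2$~kpc.

We compare with the measured flux $\Phi_{\pbar}$ through the equivalent width
$W=I/(E_*\Phi_{\pbar})$. This is the interval of $\ln E$ over which the
measured flux supplies as many antiprotons as the line. The AMS-02 proton flux
\cite{AMSp} and $\pbar/p\simeq2\times10^{-4}$ \cite{AMSpbar} give
$E\Phi_{\pbar}\simeq9.3\times10^{-4}$ at 100~GeV and $1.24\times10^{-4}$ at
300~GeV, in units of $\text{m}^{-2}\text{s}^{-1}\text{sr}^{-1}$.

\begin{table}[t]
\centering
\begin{tabular}{c|ccc|cc|cc}
\hline\hline
 & & & & \multicolumn{2}{c|}{100 GeV} & \multicolumn{2}{c}{300 GeV}\\
Model & $L$ & $\delta$ & $\log_{10}K_0$ & $I$ & $W$ & $I$ & $W$\\
\hline
MIN & 2.56 & 0.509 & $-1.71$ & 30 & 0.32 & 2.0 & 0.16\\
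MED & 4.67 & 0.499 & $-1.44$ & 35 & 0.37 & 2.3 & 0.18\\
MAX & 8.40 & 0.490 & $-1.18$ & 22 & 0.23 & 1.4 & 0.12\\
\hline\hline
\end{tabular}
\caption{Lower bounds on the line intensity $I$, in units of
$10^{-5}\,\text{m}^{-2}\text{s}^{-1}\text{sr}^{-1}$, and on the equivalent
width $W$, for the thermal cross section and $m_\psi=2.1$~GeV. The two line
energies correspond to $m_\chi=224$ and 671~GeV. $L$ is in kpc and $K_0$ in
kpc$^2$/Myr. The bound is least tight for MAX, because it does not exploit the
inner Galaxy.}
\label{tab:flux}
\end{table}

An interval of $\pm10\%$ in energy corresponds to $W\simeq0.2$. In all three
models, a thermal line at 100~GeV thus exceeds the entire measured intensity
between 90 and 110~GeV. A thermal line at 300~GeV supplies more than half of
the intensity between 270 and 330~GeV. A feature of the size discussed in
Ref.~\cite{Huang} therefore needs no enhancement of the annihilation rate.
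Turning these numbers into confidence limits requires the AMS-02 rigidity
response, which is much wider than the line. In propagation models with
reacceleration the line would also broaden on its way to the Earth.

\paragraph*{Constraints.}
Gamma rays from dwarf spheroidal galaxies \cite{Fermi} are the main constraint
on neutral mediators, and they already allow the best fit of
Ref.~\cite{Huang}. The photon power scales at most as
$f_{\rm em}\sigmav/m_\chi$. For a thermal line at 300~GeV it is several
hundred times lower than for that fit. The positrons from antineutron decay
have energies below $2(E_*/m_p)(m_n-m_p)\simeq0.8$~GeV. No light boson is
exchanged between DM particles at tree level, so there is no Sommerfeld
enhancement. The Planck limit
$f_{\rm eff}\sigmav/m_\chi<3.2\times10^{-28}~
\text{cm}^3\text{s}^{-1}\text{GeV}^{-1}$ \cite{Planck} is then met for
$m_\chi>70$~GeV, even with a deposition efficiency $f_{\rm eff}=1$.

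Conservation of $B$ and $L$ forbids proton decay, $n$--$\bar n$ oscillation
and neutrinoless double $\beta$ decay. A cold neutron star can produce $\psi$
or $\zeta$ only if its baryon chemical potential exceeds $m_\psi$. We have set
$m_\psi$ equal to the upper limit of 2.1~GeV that Ref.~\cite{LP} derives for
this potential from causality. LHC searches for a jet with missing energy
probe the three-quark operator up to $\Lambda\simeq10$~TeV \cite{Hiller},
which is below the value in \eq{eq:bench}. The coupling $g$ is far below the
laboratory limits for a GeV scalar coupled to neutrinos \cite{Berryman}.

A dark baryon that lives longer than about 0.1~s can disturb nucleosynthesis
\cite{McKeen}. Here the primordial $\psi$ particles are removed much earlier
through the slightly heavier $\zeta$, by the same reasoning as in
coannihilation \cite{GS}. The hadronic width of $\zeta$ at parton level
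\cite{Hiller} and its width into $\psi\bar\nu\bar\nu$ are
\begin{align}\label{eq:rates}
\Gamma_h=\frac{3m_\zeta^5}{2048\pi^3\Lambda^4},\qquad
\Gamma_c=\frac{\lambda^2g^2\Delta^5}{240\pi^3m_a^4}.
\end{align}
The second follows, for $\Delta\ll m_a$, from the neutrino spectrum
$d\Gamma_c/d\omega=\lambda^2g^2\omega^2(\Delta-\omega)^2/(8\pi^3m_a^4)$. The
benchmark has $\Gamma_h=1.6\times10^5~\text{s}^{-1}$ and
$\Gamma_c\simeq12\,\Gamma_h$. Scattering on thermal neutrinos speeds up the
conversion further.

The two species therefore stay in relative equilibrium, with a fraction
$(1+e^{\Delta/T})^{-1}$ in the state $\zeta$ at temperature $T$. Any excess
over the equilibrium abundance, of particles or antiparticles, decays at the
rate $\Gamma_h/(1+e^{\Delta/T})$. Below $T=\Delta$ there are fewer than 16
effective degrees of freedom, so the Hubble rate obeys
$H^{-1}\ge1.2~\text{s}\,(\text{MeV}/T)^2$. Between $T=40$ and 4~MeV the excess
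falls by a factor $e^{-A}$, where
\begin{align}\label{eq:depletion}
A\gtrsim\Gamma_h\,(1.2~\text{s})\left(\frac{\text{MeV}}{\Delta}\right)^{2}
\int_1^{10}\frac{x\,dx}{1+e^x}\simeq75 .
\end{align}
The finite conversion rate lowers $A$ by less than $10\%$. The equilibrium
abundance is itself below $10^{-10}$ per baryon at $T=40$~MeV. Even half this
value of $A$ would reduce an initially relativistic population to less than
$10^{-6}$ per baryon, which leaves room for the uncertainty in $\Gamma_h$.
Nucleosynthesis is then unaffected.

The benchmark relies on two small mass differences, $Q$ and $\Delta$, which
\eq{eq:L} does not explain. The first can be raised to about 10~MeV while
keeping all antiprotons within $11\%$ of $E_*$. The scenario predicts a peak
in $\pbar/p$ that is no broader than propagation and the instrument make it,
with no hadronic gamma-ray counterpart of comparable power. Together these two
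properties distinguish it from annihilation through a neutral mediator.

\end{document}
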